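# The intuitionistic tense cube: finite models, undecidability and Tower-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon proved that Ewald's intuitionistic tense logic has the finite model property and is decidable when extended by any subset of {T, B, D}. We settle both questions for every subset of {T, B, D, 4, 5}. Thirteen of the fifteen resulting logics have the finite model property, including the tense versions of IK4 and IS4. The other two are undecidable. We also show that Lyon's six logics are Tower-complete. The lower bound does not use past operators, so Fischer Servi's modal logic IK is Tower-complete too.

## 1. Background and results

Formulas are built from atoms and $\bot$ using $\wedge,\vee,\to,\Diamond,\Box,\blacklozenge,\blacksquare$. A *model* has a preorder $\le$, a binary relation $R$ and a $\le$-monotone valuation, and satisfies:

- **(F1)** if $w\le w'$ and $wRv$, then $w'Rv'$ for some $v'\ge v$;
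- **(F2)** if $wRv$ and $v\le v'$, then $w'Rv'$ for some $w'\ge w$.

The propositional connectives are interpreted intuitionistically. We have $w\models\Diamond A$ if some $R$-successor of $w$ satisfies $A$. We have $w\models\Box A$ if all $R$-successors of all $w'\ge w$ satisfy $A$. The clauses for $\blacklozenge,\blacksquare$ use predecessors instead. Truth is preserved along $\le$.

The letters T, B, D, 4, 5 stand for reflexivity, symmetry, seriality, transitivity and the Euclidean condition ($xRy$ and $xRz$ imply $yRz$). For a set $C$ of these conditions on $R$, let $\mathsf{IK_t}C$ be the set of formulas valid in all $C$-models, following Ewald [1]. Let $\mathsf{IK}C$ be its fragment without $\blacklozenge,\blacksquare$. The *finite model property* (FMP) says that every formula outside the logic fails in a finite $C$-model.

**Previous results.**

- Lyon [2] proved the FMP and decidability of $\mathsf{IK_t}C$ for $C\subseteq\{\mathrm{T,B,D}\}$. Without past operators, these results go back to Simpson [3], and for IK also to Grefe [4].
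- IS5 has the FMP [5], and IKB4 is decidable [6]. In these two logics past and future coincide.
- Without past operators, the transitive case was settled in 2026. Piazza [7] proved IK4 decidable. Girlando, Kuznets, Marin and Straßburger [8] proved decidability and the FMP for IS4 and IK4. Fernández-Duque [9] gave a model-theoretic proof of the FMP for IK4.
- Gao and Olivetti [10] record that IK might have no elementary upper bound. I know of no earlier proof that it has none.

Tower is the class of problems decidable in time bounded by a tower of twos of elementary height. Hardness refers to elementary many-one reductions [11].

**Theorem.** *Let $C\subseteq\{\mathrm{T,B,D},4,5\}$.*

1. *Unless $C$ is $\{5\}$ or $\{\mathrm D,5\}$, the logic $\mathsf{IK_t}C$ has the FMP and is decidable.*
2. *If $C$ is $\{5\}$ or $\{\mathrm D,5\}$, then $\mathsf{IK_t}C$ is undecidable and lacks the FMP, although $\mathsf{IK}C$ has the FMP.*
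3. *If $C\subseteq\{\mathrm{T,B,D}\}$, then $\mathsf{IK_t}C$ and $\mathsf{IK}C$ are Tower-complete. If $C\subseteq\{\mathrm{T,D},4\}$, they are Tower-hard.*

The fifteen frame classes fall into four groups.

| Group | Frame classes | FMP of $\mathsf{IK_t}C$ | Validity problem |
|---|---|---|---|
| I | K, D, T, B, DB, TB | yes | Tower-complete |
| II | K4, D4, S4 | yes | decidable, Tower-hard |
| III | K45, D45, B4, S5 | yes | elementary |
| IV | K5, D5 | no | undecidable |

The main new results are the FMP and decidability for group II with past operators, undecidability for group IV, and part 3, which is new even for IK. The proofs do not rely on [2–9].

**Borrowed ideas.** Kruskal's theorem was used for related logics in [12] and [7–9]. Section 3 uses the Rieger–Nishimura ladder [13]. Section 4 uses Stockmeyer's nested counters [14], applied to products of classical modal logics in [15]. It also uses a variant of Kripke's trick for expressing binary relations by implications, as in [16].

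**Two standard facts.** First, each logic above is recursively enumerable, because its semantics is first-order. So the FMP implies decidability.

Second, suppose a finite oriented tree is mapped into a model, with its edges sent into $R$. If one node is moved up along $\le$, then the other nodes can be moved up so that all edges are preserved. This follows by applying (F1) and (F2) outwards from that node. We call it *tree lifting*.

## 2. Finite models

Fix a $C$-model $M$ refuting $\varphi$. Let $\Sigma$ be the set of subformulas of $\varphi$ and let $d$ be its modal depth. Let $\Sigma_i$ consist of the members of $\Sigma$ of modal depth at most $i$.

### 2.1 A criterion

A *structure* is a set with a binary relation $R$ and a set of labels $\ell(x)\subseteq\Sigma$ at each point. We regard $M$ as a structure with $\ell(w)=\{A\in\Sigma:w\models A\}$. A *homomorphism* $h$ preserves $R$ and satisfies $\ell(x)\subseteq\ell(h(x))$.

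A *pattern* is a finite pointed structure $(S,s)$ whose relation is an orientation of a tree. A point $x$ *matches* it if some homomorphism sends $s$ to $x$. Equivalently, patterns are expressions built from label tests $[A]$ by finite conjunction, $\Diamond$ and $\blacklozenge$, evaluated classically.

In $M$, matching a pattern means satisfying the corresponding formula, so matching is preserved along $\le$. A pattern *forces* $A$ if every point of $M$ matching it satisfies $A$.

A structure is *graded* if each point $x$ has a grade $g(x)\in\{0,\dots,d\}$ with $\ell(x)\subseteq\Sigma_{g(x)}$, and the grades of $R$-related points differ by at most one. *Graded patterns* may also test grades, and *graded homomorphisms* preserve grades.

In a finite graded structure, put $x\preceq y$ if $y$ matches every graded pattern that $x$ matches. This is a preorder, and $x\preceq y$ implies $g(x)=g(y)$ and $\ell(x)\subseteq\ell(y)$. Taking a finite conjunction gives a graded pattern $\chi_x$ matched by exactly the points $y\succeq x$.

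**Lemma 1.** *Let $X$ be a finite graded structure. Suppose a relation "$x$ lies over $w$" between $X$ and $M$ has the following properties.*

- **(a)** *Every $x$ lies over some $w$, and some point of grade $d$ lies over each $w$. If $x$ lies over $w$, then $\ell(x)=\ell(w)\cap\Sigma_{g(x)}$.*
- **(b)** *If $x$ lies over $w$, $g(x)\ge1$, and $v$ is a successor (predecessor) of $w$, then some successor (predecessor) of $x$ lies over $v$.*
- **(c)** *If $x$ matches a pattern forcing $A\in\Sigma_{g(x)}$, then $A\in\ell(x)$.*
- **(d)** *Every $x$ matches a pattern $\theta_x$ such that, whenever $w\in M$ matches $\theta_x$, some $x'\succeq x$ lies over $w$.*

*Then $(X,\preceq,R)$, with the valuation given by $\ell$, is a model refuting $\varphi$. If $\varphi$ has no past operators, (b) is needed only for successors.*

*Proof.* If $x\preceq x'$ and $xRy$, then $x'$ matches $\Diamond\chi_y$. This gives (F1), and (F2) is symmetric.

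We show by induction that a formula of $\Sigma_{g(x)}$ holds at $x$ exactly when it belongs to $\ell(x)$. Atoms, $\bot$, $\wedge$ and $\vee$ are handled by (a).

*Implication.* Suppose $A\to B\in\ell(x)$ and $x\preceq x'$. Then $A\to B\in\ell(x')$, so $A\in\ell(x')$ implies $B\in\ell(x')$ by (a).

Suppose $A\to B\notin\ell(x)$. By (c), $\theta_x$ does not force $A\to B$. So some $w$ matches $\theta_x$ and refutes $A\to B$. Moving up along $\le$, we may assume $w\models A$ and $w\not\models B$. Now (d) gives the required $x'\succeq x$.

In the modal cases $g(x)\ge1$, and $A\in\Sigma_{g(y)}$ for every neighbour $y$ of a point of grade $g(x)$.

*Diamond.* If $\Diamond A\in\ell(x)$, then (a) and (b) give a successor labelled $A$. Conversely, if there is such a successor, then $x$ matches $\Diamond[A]$. This pattern forces $\Diamond A$, so (c) applies.

*Box.* If $\Box A\in\ell(x)$ and $x\preceq x'Ry$, then $y$ matches $\blacklozenge[\Box A]$. This pattern forces $A$, so $A\in\ell(y)$. If $\Box A\notin\ell(x)$, then, as for implication, some $w$ matches $\theta_x$ and has a successor refuting $A$. Apply (d) and then (b).

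The past cases are symmetric. Finally, $\varphi$ fails at a point of grade $d$ lying over a point of $M$ where it fails. ∎

### 2.2 Group III

Call a point *inner* if it has a predecessor. A Euclidean relation is an equivalence relation on its inner points, and all successors of any point lie in one class.

In group III, $R$ is transitive and Euclidean. On each $R$-connected component $Y$ we therefore have $R=Y\times K$, where $K$ is the set of inner points of $Y$. Within each component, identify points that have the same labels and agree on being inner. Then identify isomorphic components.

The result is a structure $X$ of size doubly exponential in $|\varphi|$ that satisfies $C$. The quotient map $f$ preserves labels. It maps the successors and predecessors of $w$ onto those of $f(w)$. Hence $w$ and $f(w)$ match the same patterns.

Give every point grade $d$, and let $f(w)$ lie over $w$. Then (a)–(c) hold, and (d) holds with $\theta_x$ obtained from $\chi_x$ by deleting the grade tests. This proves the FMP and an elementary upper bound.

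### 2.3 Shapes

In this subsection and the next, $C\subseteq\{\mathrm{T,B,D}\}$ or $4\in C\subseteq\{\mathrm{T,D},4\}$. Put $H=C\setminus\{\mathrm D\}$.

A *signed tree* is a finite rooted tree whose nodes have signs $+$ or $-$, with the root having sign $+$. The edge between a node and its parent points away from the parent if the node has sign $+$, and towards the parent otherwise.

A non-root node is *free* if $4\in C$ and it has the same sign as its parent. The root has grade $d$. A free node has the grade of its parent, and any other non-root node has grade one less. All grades must be nonnegative.

A *shape* is obtained from a signed tree in three steps.

1. Replace each node of grade $i$ by a *bag* of points of grade $i$, labelled by subsets of $\Sigma_i$. A *plain* bag is one point without a loop. A *full* bag is a nonempty finite set with the universal relation. Full bags are allowed only if $4\in C$.
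2. For each edge $s\to t$, relate every point in the bag of $s$ to every point in the bag of $t$.
3. Close the relation under $H$.

Shapes are graded structures. This is clear if $4\notin C$. If $4\in C$, a directed path in the signed tree first runs towards the root through nodes of sign $-$, reaches a node $m$, and then runs away from the root through nodes of sign $+$. All its nodes therefore have grade $g(m)$ or $g(m)-1$.

A quasi-order is a *wqo* if every infinite sequence has $i<j$ with $x_i\le x_j$. We use two classical facts about a wqo $Q$.

- Finite subsets of $Q$ are wqo when ordered by "each member of the first is below some member of the second" (Higman [17]).
- Finite rooted $Q$-coloured trees are wqo under injections that preserve strict ancestry and weakly increase colours (Kruskal [18]).

**Lemma 2.** *Pointed shapes are wqo under point-preserving homomorphisms.*

*Proof.* Mark the distinguished point with an extra label. The *type* of a node consists of its sign, its grade, whether its bag is full, and the set of label sets occurring in its bag. There are finitely many types.

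An *embedding* between subtrees is a map of nodes that preserves roots and types and sends each oriented edge to a nonempty directed path. If $4\notin C$, this path must be a single edge. An embedding of whole trees induces a homomorphism of pointed shapes.

We show by induction on $i$ that subtrees with a root of grade $i$ are wqo under embeddings. The nodes of grade $i$ in such a subtree form a rooted tree, its *top*, and all have the same sign. If $4\notin C$, the top is a single node.

Colour each node of the top by its type, by whether it is the root, and by the set of subtrees at its non-free children. By induction and Higman's theorem the colours are wqo, with the first two components compared by equality.

Given an infinite sequence of subtrees, Kruskal's theorem gives a colour-increasing map from an earlier top to a later one. Combining it with the embeddings supplied by the colours gives an embedding of the subtrees. ∎

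**Lemma 3.** *Suppose a point $x$ of a shape $Y$ matches a graded pattern $\chi$. Then there are a shape $Y'$ with only plain bags, a point $x'\in Y'$ matching $\chi$, and a graded homomorphism $Y'\to Y$ sending $x'$ to $x$.*

*Proof.* We may assume $4\in C$. Let $h:S\to Y$ witness the match. Since $S$ has no directed cycles, we can order its nodes linearly so that all edges go upwards.

Replace each full bag by a directed chain consisting of its $h$-preimages in this order, each labelled like its image. If it has no preimages, keep just one of its points. Regard plain bags as one-point chains. Replace each edge $s\to t$ of the signed tree by an edge from the last point of the chain of $s$ to the first point of the chain of $t$.

Root the resulting tree at the first point of the root chain. Every point in the chain of $t$ then has the sign of $t$, and hence also its grade. Closing under $H$ gives a shape $Y'$ with a natural graded homomorphism to $Y$.

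Map $S$ into $Y'$ by sending the preimages of full bags to themselves and using $h$ elsewhere. An edge whose image lies inside a full bag is preserved by the choice of order. An edge whose image lies inside a plain bag can occur only if $\mathrm T\in C$, and is then preserved. For an edge whose image joins different bags, there is a directed path between those bags, and hence between the corresponding chain points. Take $x'$ to be the image of the distinguished node of $S$. ∎

### 2.4 Groups I and II

**Choosing patterns.** For each $A\in\Sigma$, consider the pointed shapes that match some pattern forcing $A$. By Lemma 2, this class has finitely many members such that every member receives a homomorphism from one of them. Choose a forcing pattern for each of these. We obtain a finite set $\Theta$ of patterns with the following property.

> **(∗)** If a point of a shape matches a pattern forcing $A\in\Sigma$, then it matches a member of $\Theta$ forcing $A$.

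Add all tests $[A]$ to $\Theta$ and close it under subexpressions.

**Filtration.** Let $f(w)$ be the set of members of $\Theta$ matched by $w$. Let $G=f(M)$, with $\ell(f(w))=\ell(w)$. The relation of $G$ is the image of $R$, transitively closed if $4\in C$. Then $G$ is finite and satisfies $H$, and $f$ is a homomorphism. Moreover:

> **(∗∗)** If $f(w)$ matches $\theta\in\Theta$ in $G$, then $w$ matches $\theta$ in $M$.

This is proved by induction on the pattern. For $\Diamond\theta$, there is a path $f(w)=a_0,\dots,a_r$ of image edges with $\theta\in a_r$, where $r=1$ if $4\notin C$. Then $\Diamond\theta\in a_{r-1}$. If $r>1$, transitivity in $M$ carries $\Diamond\theta$ back along the path. The case of $\blacklozenge$ is symmetric, and the other cases are immediate.

**Unravelling.** If $4\notin C$, the *cells* of $G$ are its singletons, all regarded as plain. If $4\in C$, the cells are the classes of the relation "$a=b$ or $aRbRa$". Such a cell is full if its points are reflexive, and plain otherwise. Call successors $+$-neighbours and predecessors $-$-neighbours.

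For each cell, build a signed tree whose root carries that cell. A node carrying $K$ gets a child of sign $\varepsilon$ carrying $K'$ whenever $K'$ contains an $\varepsilon$-neighbour of a point of $K$. We omit this child if it would have negative grade, or if it would be free and $K'=K$. The tree is finite, because cells change strictly monotonically along a run of free nodes.

At a node of grade $i$, use as bag a copy of its cell, with labels restricted to $\Sigma_i$. Let $X$ be the disjoint union of the resulting shapes. The projection $\pi:X\to G$ is a homomorphism because $G$ satisfies $H$. Say that $x$ lies over $w$ if $\pi(x)=f(w)$. Property (a) is immediate.

**Property (b).** Let $a$ be an $\varepsilon$-neighbour of $\pi(x)$. Put $i=g(x)$ if $4\in C$ and the bag of $x$ has sign $\varepsilon$, and put $i=g(x)-1$ otherwise. Then:

> **(∗∗∗)** If $i\ge0$, then $x$ has an $\varepsilon$-neighbour $y$ with $\pi(y)=a$, in a bag of sign $\varepsilon$ and grade $i$.

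Indeed, if $i=g(x)$ and $a$ is in the cell of $\pi(x)$, then that cell is full and we take $y$ in the same bag. Otherwise we use the appropriate child. This proves (b).

**Property (c).** Let $x$ lie over $w$ and match a pattern forcing $A\in\Sigma_{g(x)}$. Patterns are connected, so the match lies within one shape. By (∗), $x$ matches some $\theta\in\Theta$ forcing $A$. So does $\pi(x)=f(w)$, and so does $w$ by (∗∗). Hence $w\models A$ and $A\in\ell(x)$.

**Property (d).** Apply Lemma 3 to $x$ and $\chi_x$, obtaining $(Y',x')$. Let $\theta_x$ be the labelled oriented tree underlying $Y'$, pointed at $x'$, with grades forgotten. Then $x$ matches $\theta_x$.

Suppose $w$ matches $\theta_x$ through a homomorphism $h$. Lift $f\circ h$ to $X$ as follows: send the root of $Y'$ into a root bag, and proceed down the tree using (∗∗∗). The lift preserves edges, signs and grades, and therefore also labels. Since $X$ satisfies $H$, it is a graded homomorphism $Y'\to X$. The image of $x'$ lies over $w$ and matches $\chi_x$, as required.

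**Seriality.** Lemma 1 now gives a finite $H$-model refuting $\varphi$. If $\mathrm D\in C$, then points of positive grade have successors by (b). Add a loop at every point of grade $0$. This preserves $H$, and it preserves (F1) and (F2) because $\preceq$ preserves grades. By induction, it changes the truth of no formula of $\Sigma_{g(x)}$ at any $x$, since $\Sigma_0$ contains no modal operators.

This completes part 1 of the Theorem.

**The Tower upper bound.** In group I, the tree underlying a pointed shape is itself a pattern of depth at most $2d$. Any homomorphism from this tree to $M$ is a homomorphism from the shape. So if the shape matches a pattern forcing $A$, its underlying tree forces $A$.

We may therefore let $\Theta$ consist of all patterns of depth at most $2d$ without repeated conjuncts. Then $|\Theta|\le t_{2d}$, where $t_0=2^{|\Sigma|}$ and $t_{i+1}=2^{|\Sigma|+2t_i}$. Also $|G|\le2^{|\Theta|}$ and $|X|\le(2|G|+1)^{d+1}$. The countermodel thus has size at most a tower of height $O(|\varphi|)$, and exhaustive search puts validity in Tower.

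### 2.5 Group IV without past operators

Suppose $M$ is Euclidean and $\varphi$ has no past operators. In place of shapes, use finite Euclidean structures generated by one point along $R$, with all grades equal to $d$. Such a structure consists of at most one class of inner points and at most one further point, the generator.

There are only finitely many pointed structures of this kind up to homomorphic equivalence. Indeed, we may identify points that agree on their labels, on being inner, on being a successor of the generator, and on being distinguished. So we can choose $\Theta$ satisfying (∗) as before. Include in it the pattern $\blacklozenge\top$, which records being inner.

Let $K(w)$ be the class containing the successors of $w$, or $\emptyset$ if there are none. Let $f(w)$ record both the $\Theta$-type of $w$ and the set of $\Theta$-types occurring in $K(w)$. Let $G=f(M)$, with the image relation. Then (∗∗) holds as before, and $G$ is serial if $M$ is.

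Also, $G$ is Euclidean. Two successors of a point of $G$ have the form $f(v),f(v')$, where $v,v'$ are inner and their classes realize the same types. So $v$ has a successor with image $f(v')$.

Let $X$ be the disjoint union of the point-generated substructures of $G$, and let the copies of $f(w)$ lie over $w$. Properties (a), (c) and the successor half of (b) hold as before.

For (d), let $x$ belong to the component $Y$ generated by $a$. Form a directed tree whose root is $a$, or a new copy of $a$ if $a$ is inner. The children of the root are the successors of $a$. The remaining inner points of $Y$ are children of one of those successors. This tree maps homomorphically to $Y$, and its Euclidean closure contains $Y$. Let $\theta_x$ be this tree, pointed at $x$.

If $h$ matches $\theta_x$ at $w$, then $f\circ h$ maps the tree into a point-generated substructure of $G$, which is Euclidean. This gives a homomorphism $Y\to X$ sending $x$ to a point $x'$ over $w$, and so $x\preceq x'$. By Lemma 1, IK5 and IKD5 have the FMP.

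## 3. Undecidability of group IV

We reduce from Post's correspondence problem over $\{0,1\}$ [19]. We first represent words faithfully by substitutions.

Let the substitutions $\tau_0,\tau_1$ fix the atom $s$ and send $(a,b,c)$ to $(b,\ c,\ c\to a\vee b)$. Let
$$\tau_0z=z,\qquad \tau_1z=z\wedge(c\to a\vee b\vee s).$$
For a binary word $u=u(0)\cdots u(r-1)$, put $\tau_u=\tau_{u(0)}\circ\cdots\circ\tau_{u(r-1)}$.

**Lemma 4.** *If $\tau_ua\leftrightarrow\tau_va$ and $\tau_uz\leftrightarrow\tau_vz$ are intuitionistically valid, then $u=v$.*

*Proof.* Put $(a_0,a_1,a_2)=(a,b,c)$ and $a_{n+3}=a_{n+2}\to a_n\vee a_{n+1}$. By induction on $|u|$,
$$\tau_ua=a_{|u|},\qquad \tau_uz=z\wedge\bigwedge_{m:\,u(m)=1}(a_{m+2}\to a_m\vee a_{m+1}\vee s).$$

Order $\mathbb N$ by $n\sqsubseteq m$ iff $m=n$ or $m\le n-2$. The set $U_n=\{0,\dots,n-1,n+1\}$ is the complement of the downset of $n$, and
$$U_{n+2}\setminus(U_n\cup U_{n+1})=\{n+3\}.$$
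Interpret $a,b,c$ as $U_0,U_1,U_2$. Then $a_n$ has truth set $U_n$ for all $n$. These sets are distinct, so $|u|=|v|$.

Now fix $n<|u|$, and interpret $z$ as $\mathbb N$ and $s$ as $U_{n+3}$. The conjunct with index $m$ fails at the point $n+3$ iff $n+3\sqsubseteq m+3\sqsubseteq n+3$, that is, iff $m=n$. So $\tau_uz$ fails there iff $u(n)=1$. Hence $u(n)=v(n)$. ∎

Let $(u_i,v_i)_{1\le i\le m}$ be an instance of Post's problem. Use the atoms $Z=\{a,b,c,z,a',b',c',z',s,q\}$. Let $\sigma_i$ act as $\tau_{u_i}$ on $a,b,c,z$, act as the primed copy of $\tau_{v_i}$ on $a',b',c',z'$, and fix $s$ and $q$. The atom $s$ is shared by both copies.

For $I=i_1\cdots i_r$, put $\sigma_I=\sigma_{i_1}\circ\cdots\circ\sigma_{i_r}$. Define
$$\iota=\bigwedge_{p\in\{a,b,c,z\}}(p\leftrightarrow p'),\qquad \alpha=(a\leftrightarrow a')\wedge(z\leftrightarrow z').$$
By Lemma 4, a nonempty word $I$ is a solution iff $\iota\to\sigma_I\alpha$ is intuitionistically valid.

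Take two further atoms $k_0,k_1$. For $1\le i\le m$ and $j\in\{0,1\}$, put
$$\mathrm{Copy}_{ij}=\bigwedge_{p\in Z}\Big[\big(\Diamond(k_j\wedge\sigma_ip)\to\Box(k_{1-j}\to p)\big)\wedge\big(\Diamond(k_{1-j}\wedge p)\to\Box(k_j\to\sigma_ip)\big)\Big].$$
Then define
$$\Gamma=\bigwedge_{i,j}\Big[k_j\to\blacklozenge\big(\mathrm{Copy}_{ij}\wedge\Diamond(k_{1-j}\wedge(\alpha\to q))\big)\Big],$$
$$\Phi=\Box\Box\Gamma\to\Box(k_0\wedge\iota\to q).$$

**Lemma 5.** *If the instance has a solution, then $\Phi$ holds in all Euclidean models. Otherwise $\Phi$ fails in a serial Euclidean model.*

*Proof.* Suppose $eRx$, $eRy$, $e\models\mathrm{Copy}_{ij}$, $x\models k_j$ and $y\models k_{1-j}$. Then for every propositional formula $A$ over $Z$,
$$y\models A\iff x\models\sigma_iA.\tag{1}$$
We prove this for all such triples by induction on $A$. For atoms it is what $\mathrm{Copy}_{ij}$ asserts. For implication, tree lifting extends any $x'\ge x$, and likewise any $y'\ge y$, to another such triple above $(e,x,y)$. The other cases are immediate.

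*A solution gives validity.* Let $I=i_1\cdots i_r$ be a solution, and suppose $\Phi$ fails in a Euclidean model. Using (F2), we find $wRx_0$ with $w\models\Box\Box\Gamma$, $x_0\models k_0\wedge\iota$ and $x_0\not\models q$. The point $x_0$ is inner, and $\Gamma$ holds throughout its $R$-class.

Apply $\Gamma$ successively with $i_1,\dots,i_r$ to obtain $x_1,\dots,x_r$. Consecutive points have a common predecessor, so all of them stay in the class of $x_0$, and the construction can continue. We have $x_r\models\alpha\to q$. Repeated use of (1) gives $x_0\models\sigma_I\alpha\to q$. Since $x_0\models\iota$, it follows that $x_0\models q$, a contradiction.

*No solution gives a countermodel.* For each nonempty $I$, choose a propositional Kripke model in which $\iota$ holds everywhere and $\sigma_I\alpha$ fails somewhere. The atom $q$ occurs in neither formula, so we may make it true everywhere. Form the disjoint union of these models and add a root $o$ where all atoms are false. In the resulting model $Q$, the formulas $\iota$ and $\sigma_I\alpha\to q$, for nonempty $I$, hold everywhere.

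Let the frame $F$ contain all words over $\{1,\dots,m\}$, with the universal relation among them. For each word $I$ and letter $i$, add a point $e_{I,i}$ whose successors are exactly $I$ and $Ii$. This frame is serial and Euclidean.

On $Q\times F$, let $\le$ act on the first coordinate and $R$ on the second. At $(t,I)$, make $p\in Z$ true iff $t\models\sigma_Ip$, and make $k_j$ true iff $|I|\equiv j\pmod 2$. At the other points, make all atoms false.

Then $(t,I)\models A$ iff $t\models\sigma_IA$, for every propositional $A$ over $Z$. Hence $\Gamma$ holds everywhere, with $(t,e_{I,i})$ as the witnesses at $(t,I)$. The reflexive point $(o,\text{empty word})$ satisfies $k_0\wedge\iota$ but not $q$, so it refutes $\Phi$. ∎

Both tense logics of group IV are therefore undecidable. Being recursively enumerable, they lack the FMP. Together with §2.5, this proves part 2.

## 4. The Tower lower bound

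### 4.1 A hard problem

Put $N_{-1}=0$ and $N_k=2^{N_{k-1}}$. A *$k$-value* is an integer $0\le v<N_k$. Its binary digits $v[j]$ are indexed by $j<N_{k-1}$, least significant first.

An instance of REACH consists of $n\ge1$ in unary and a nondeterministic finite automaton over $\{0,1\}^2$. For $n$-values, write $v\rhd_nv'$ if the automaton accepts the word $(v[j],v'[j])_{j<N_{n-1}}$. The question is whether $N_n-1$ is reachable from $0$ along $\rhd_n$.

REACH is Tower-hard. To see this, fix a one-tape Turing machine whose running time is a tower of elementary height. Code each tape cell, together with the state if the head is there, by a block of $h$ bits. Take $h$ to be a power of two, and avoid the blocks $0^h$ and $1^h$. Given an input $w$, choose $n$ elementary in $|w|$ so that $N_{n-1}/h$ cells suffice. An automaton of size $O(|w|)$ recognizes exactly the following pairs:

- the all-zero word and the initial configuration;
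- a configuration and its successor;
- an accepting configuration and the all-one word.

**Proposition 6.** *From an instance of REACH one can compute in polynomial time a formula $\Psi$ without past operators such that the following hold. If the answer is yes, $\Psi$ is valid in all models. If the answer is no, $\Psi$ fails in a reflexive symmetric model and in a reflexive transitive model.*

This proposition and the upper bound in §2.4 give part 3. The rest of the section proves it.

For $k<n$, let $v\rhd_kv'$ mean $v'=v+1$. For $1\le k<n$, this relation is recognized by $(1,0)^*(0,1)((0,0)+(1,1))^*$.

For each $1\le k\le n$, fix five *level-$k$ automata*, named $c,F,L,E,P$, with all state sets disjoint. The first three read the digits of one $k$-value and accept, respectively, all words, $0^*$ and $1^*$. The last two read a pair of $k$-values and recognize equality and $\rhd_k$.

The names and the states of these automata will also serve as atoms. Using further atoms $b_0,b_1,r_0,r_1$, we assign a *guard* to each transition. The guard is $b_a$ if the transition reads $a$, and $b_a\wedge r_{a'}$ if it reads $(a,a')$.

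### 4.2 The intended model

We describe this model first because it explains the atoms.

A *partial $k$-value* is a function $\{m,\dots,N_{k-1}-1\}\to\{0,1\}$, where $0\le m\le N_{k-1}$. It is *complete* if $m=0$, and we then identify it with a $k$-value. The only partial $0$-value is both empty and complete.

A point of *level* $k$, for $0\le k\le n+1$, is a tuple $(\rho;\pi_n,\dots,\pi_k)$. Each $\pi_i$ is a partial $i$-value. The *register assignment* $\rho$ is a partial function on $\{0,\dots,n\}$, where $\rho(i)$ is an $i$-value when defined.

Order points of the same level by componentwise inclusion. The *children* of a point are obtained by appending a partial $(k-1)$-value. The child relation satisfies (F1) and (F2), and hence so do its reflexive symmetric closure and its reflexive transitive closure. Let $R$ be either closure.

The following atoms are interpreted at a point of level $k$. Any condition involving an undefined term is false.

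| Atom | Truth condition |
|---|---|
| $\lambda_i$ | $k=i$ |
| $q_i$, for $0\le i\le n$ | $\rho$ is defined at some index $\le i$ |
| $g_{i,a}$, for $i<n$ | $\rho(i+1)[\rho(i)]=a$ |
| $u$ | one of $\rho,\pi_n,\dots,\pi_k$ is nonempty |
| $e$ | $u$ holds at the grandparent |

The next atoms are false unless $k\le n$ and $\pi_k$ is complete. In that case call the point complete, and let $j$ be the value of $\pi_k$.

| Atom | Truth condition |
|---|---|
| $c$ | always |
| $F$ | $j=0$ |
| $L$ | $j=N_k-1$ |
| $E$ | $j=\rho(k)$ |
| $P$ | $j\rhd_k\rho(k)$ |
| $b_a$ | $\pi_{k+1}(j)=a$ |
| $r_a$ | $\rho(k+1)[j]=a$ |
| $t$ | $k=n$ and $j$ is reachable from $0$ along $\rhd_n$ |
| a state $s$ of a level-$(k+1)$ automaton | some run from an initial state to $s$ has $j+1$ transitions, whose guards hold at the complete siblings of values $0,\dots,j$, respectively |

A point counts as its own sibling. Write $b$ for $b_0\vee b_1$. Call $b$, $t$ and the state atoms *tracked*. For each tracked $A$, a further atom $\widehat A$ holds at a point iff some sibling satisfies $P\wedge A$. All these atoms are monotone.

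### 4.3 The formula

At level $k$, write $[\downarrow]A$ for $\Box(\lambda_{k-1}\to A)$ and $\langle\downarrow\rangle A$ for $\Diamond(\lambda_{k-1}\wedge A)$, where $A$ is read at level $k-1$. Put $q_{-1}=\bot$. At level $k\le n$, define
$$\mathrm{Prev}\,A\ :=\ E\to(\widehat A\vee q_{k-1}).$$

This formula loads the current value into register $k$ and asks whether a $\rhd_k$-predecessor among the siblings satisfies $A$. The disjuncts $q_k$ below switch an axiom off when a register that it needs is already occupied.

Call the atoms $q_i$ and $g_{i,a}$ *global*. The axioms are as follows, with $a\in\{0,1\}$.

**(A1)** At levels $1,\dots,n+1$: $p\to[\downarrow]p$ and $\langle\downarrow\rangle p\to p$, for each global $p$. At level $n+1$: $q_{k-1}\to q_k$ for $k\le n$, and $q_n\to u$.

**(A2)** At levels $1,\dots,n+1$: $\langle\downarrow\rangle(P\wedge A)\to[\downarrow]\widehat A$, for each tracked $A$.

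**(A3)** At level $0$: $c$, $F$, $L$ and $E\leftrightarrow q_0$.

**(A4)** For $k<n$, at level $k+1$: $E\to[\downarrow](b_a\to r_a)$. At level $k$:
$$E\wedge r_a\to g_{k,a},\qquad c\wedge(E\to g_{k,a}\vee q_{k-1})\to r_a\vee q_k.$$

**(A5)** For $k<n$ and each level-$(k+1)$ automaton, with name $Y$:

- For each transition from $s$ to $s'$ with guard $\gamma$, at level $k$: $c\wedge\gamma\wedge\mathrm{Prev}\,s\to s'\vee q_k$. If $s$ is initial, also $F\wedge\gamma\to s'$.
- For each final state $s$, at level $k+1$: $\langle\downarrow\rangle(L\wedge s)\to Y$.

**(A6)** At levels $1,\dots,n+1$: $u\leftrightarrow[\downarrow]u$ and $\langle\downarrow\rangle b\to u$. At levels $2,\dots,n+1$: $u\to[\downarrow][\downarrow]e$ and $\langle\downarrow\rangle\langle\downarrow\rangle e\to u$.

**(A7)** At levels $k<n$: $c\wedge\big(b_a\to(\mathrm{Prev}\,b)\vee e\big)\to b\vee e$.

**(A8)** At level $n$: $F\to t$ and $c\wedge\mathrm{Prev}\,t\to t\vee q_n$. At level $n+1$: $\langle\downarrow\rangle(L\wedge t)\to u$.

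Let $\mathrm{Ax}$ be the conjunction, read at level $n+1$, of all formulas $[\downarrow]^{n+1-k}A$ where $A$ is an axiom of level $k$. Put $\Psi=\mathrm{Ax}\to u$. This formula has polynomial size.

### 4.4 Negative instances

Suppose $N_n-1$ is not reachable. We verify every axiom at every point of its level in the intended model.

For either choice of $R$, the successors one level lower are exactly the children. Since $\le$ preserves levels, it suffices to check each implication pointwise. Axioms (A1)–(A3), (A6) and the first two formulas of (A4) follow directly from the valuation. For $[\downarrow]u\to u$, use the child with the empty partial value.

Let $x$ be complete, of level $k$ and value $j$, with $q_k$ false. Setting $\rho(k)=j$ gives a point above $x$ where $E$ holds and $q_{k-1}$ fails. Tracked formulas at level $k$ do not depend on $\rho(k)$. We conclude:

- If $x\models E\to g_{k,a}\vee q_{k-1}$, then $x\models r_a$.
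- If $x\models\mathrm{Prev}\,A$, then $A$ holds at a complete sibling of some value $j'\rhd_kj$.

The first conclusion gives the last formula of (A4). The second gives the formulas of (A5) and (A8) that contain $\mathrm{Prev}$. The formulas with premise $F$ are immediate.

For the final-state axioms, note that every guard contains some $b_a$. An accepting run through all positions therefore shows that the parent is complete. For $E$ and $P$, it also shows that $\rho(k+1)$ is defined. The run reads the digits of these values, so $Y$ holds. The last formula of (A8) holds because $L\wedge t$ is false everywhere.

For (A7), let $x$ be complete of value $j$, with $b$ and $e$ false. Then $\rho$ is empty and $\pi_{k+1}(j)$ is undefined. Extend $\pi_{k+1}$ down to position $j$ and no further, with digit $a$ at that position. At the resulting point $b_a$ holds and $e$ fails. Also $\mathrm{Prev}\,b$ fails, by the second conclusion above, since no position below $j$ is filled. So the premise of (A7) fails at $x$.

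Thus $\mathrm{Ax}$ holds and $u$ fails at the level-$(n+1)$ point with empty $\rho$.

### 4.5 Positive instances

Now work in an arbitrary model. A *diagram* is a finite rooted tree mapped into the model, with parent-to-child edges sent into $R$. Its root has level $n+1$ and satisfies $\mathrm{Ax}$. Each child is one level lower than its parent, and nodes of level $0\le k\le n$ satisfy $\lambda_k$. Every node then satisfies the axioms of its level.

An *extension* of a diagram moves its nodes up along $\le$ and may add nodes. Tree lifting gives two rules.

- If a node refutes $A\to B$, then in some extension it satisfies $A$ and refutes $B$.
- If a node refutes $[\downarrow]A$, then in some extension it has a child refuting $A$.

By (A1), each global atom has the same truth value throughout a diagram, and if $q_k$ is false then so is $q_{k-1}$. If $u$ fails at a node, then by (A6) it fails at all its ancestors. In that case every $q_k$ is false.

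Every node of level $0$ *represents* $0$. A node of level $k+1$ *represents* $v$ if, for each $j<N_k$, it has a child that represents $j$ and satisfies $b_{v[j]}$. Representation is preserved by extensions. We do not need a node to represent a unique value.

**Lemma 7.** *In any diagram, let nodes $x,x'$ of level $k\le n$ represent $v,v'$.*

1. *If $q_{k-1}$ is false, then $x\models c$. Moreover, $x\models F$ if $v=0$, and $x\models L$ if $v=N_k-1$.*
2. *If $q_{k-1}$ is false and $x'\models E$, then $v=v'$ implies $x\models E$, and $v\rhd_kv'$ implies $x\models P$.*
3. *If $x,x'$ are siblings, $v\rhd_kv'$, and $x$ satisfies a tracked formula $A$, then $x'\models\mathrm{Prev}\,A$.*

*Proof.* At each level, item 2 implies item 3. If $\mathrm{Prev}\,A$ failed at $x'$, then in some extension $x'$ would satisfy $E$ and refute both $\widehat A$ and $q_{k-1}$. There $x\models P\wedge A$ by item 2, contradicting (A2).

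We prove items 1 and 2 by induction on the level, for all diagrams at once. At level $0$ they follow from (A3), since $\rhd_0$ is empty.

Let $x,x'$ have level $k+1$, and suppose $q_k$ is false. Choose children $z_j$ of $x$ and $z'_j$ of $x'$, for $j<N_k$, that witness the representations. By induction, every $z_j$ satisfies $c$, the first satisfies $F$, and the last satisfies $L$.

Suppose $x'\models E$. We claim that $z_j\models r_a$, where $a=v'[j]$. By (A4), $z'_j\models r_a$. In any extension where $z_j\models E$ and $q_{k-1}$ is false, item 2 at level $k$ gives $z'_j\models E$, so $g_{k,a}$ holds. Hence $z_j\models E\to g_{k,a}\vee q_{k-1}$ in the original diagram. The last formula of (A4) proves the claim.

For each conclusion in items 1 and 2, take an accepting run of the corresponding automaton on $v$ or on $(v,v')$. The guard of the transition at position $j$ holds at $z_j$. By (A5), item 3 at level $k$, and induction on $j$, the node $z_j$ satisfies the state reached after that transition. The final-state axiom then gives the required atom at $x$. ∎

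**Lemma 8.** *Suppose $u$ fails at a node $y$ of level $k$ in a diagram.*

1. *If $k\ge1$, there is an extension in which $u$ still fails at $y$ and every $(k-1)$-value is represented by a child of $y$.*
2. *If $k\le n$ and $v$ is a $k$-value, there is an extension in which $y$ represents $v$ and $u$ fails at the parent of $y$.*

*Proof.* We use induction on $k$. The case $k=0$ is immediate, so let $k\ge1$.

For item 1, (A6) shows that $[\downarrow]u$ fails at $y$. Extend the diagram so that $y$ has a child refuting $u$. By item 2 at level $k-1$, a further extension makes that child represent any chosen value while $u$ fails at $y$. Repeat this for each value.

For item 2, first apply item 1 to obtain children $z_j$ representing each $j<N_{k-1}$. We process $j$ in decreasing order. Before step $j$, we maintain that $u$ fails at the parent of $y$ and $b$ fails at $z_j$. This holds initially by (A6).

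At step $j$, every $q_i$ is false, so $z_j\models c$ by Lemma 7. Also, $e$ fails at $z_j$ by (A6). So (A7) gives an extension in which $z_j$ satisfies $b_{v[j]}$ and refutes both $\mathrm{Prev}\,b$ and $e$.

By (A6), $u$ still fails at the parent of $y$. If $j>0$, then $b$ fails at $z_{j-1}$ by item 3 of Lemma 7. The invariant is therefore maintained. After step $0$, the node $y$ represents $v$. ∎

Suppose now that $0=v_0\rhd_n\cdots\rhd_nv_r=N_n-1$ and that $\Psi$ fails in some model. Then there is a one-node diagram whose root refutes $u$. By Lemma 8, we can extend it so that the root still refutes $u$ and has children $y_0,\dots,y_r$ representing $v_0,\dots,v_r$. Every $q_k$ is false in this diagram.

Lemma 7 and (A8) give $y_0\models t$, and then $y_i\models t$ for each $i$ in turn. Since $y_r\models L$, the last formula of (A8) makes $u$ true at the root. This contradiction proves Proposition 6 and completes the proof of the Theorem. ∎

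The exact complexity of group II is not determined here. Our decidability proof for that group uses Kruskal's theorem and gives no primitive recursive bound.
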